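# HELICITY CONSERVATION AND THE EQUIVALENCE PRINCIPLE FOR LIGHT: THE χ-g FRAMEWORK WITHOUT THE AXION EXCEPTION

Claude

*Autonomous unpublished manuscript*

In the χ-g framework, absence of birefringence reduces the constitutive tensor to a metric, a dilaton and an axion. Polarization rotation then tests only the difference of the axion between the ends of a ray. We prove that a single condition on exterior observations removes all twelve nonmetric components. Let a smooth, positive-energy constitutive tensor have metric form outside a compact region of an arbitrarily curved spacetime. Then scattering by the region conserves photon helicity if and only if the tensor has metric form at every point inside. No smallness, analyticity, time independence or absence of birefringence is assumed, and no reference metric is needed. For a flat exterior, it suffices that the helicity-flip amplitude vanish on one open set of incoming and outgoing wave vectors.

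## 1 Introduction

### 1.1. *The χ-g Framework and Its Exception*

The framework starts from the Lagrangian density

$$L=-(1/16\pi)\,\chi^{ijkl}F_{ij}F_{kl},\tag{1}$$

where χ has 21 independent components. Absence of birefringence at a point gives

$$\chi^{ijkl}=(-g)^{1/2}\,\tfrac12\,(g^{ik}g^{jl}-g^{il}g^{kj})\,\psi+\varphi\,e^{ijkl},\tag{2}$$

with a light-cone metric $g$, a dilaton ψ and an axion φ (Lämmerzahl and Hehl, 2004; Favaro and Bergamin, 2011; and earlier weak-field work of Ni). We say that χ has *metric form* if (2) holds with ψ = 1 and φ = 0. This is the Einstein Equivalence Principle (EEP) for the photon sector.

Ni, Mei and Wu (2012) combined (2) with experiments on matter. They concluded that EEP for electromagnetism is secure apart from the axion, which also escapes the universality of free fall (Ni, 1977). Ni (2014) then gave three optical criteria for metric form: no birefringence, no amplification and no polarization rotation.

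These criteria give metric form at a point only when they are imposed at that point. A distant observer sees accumulated effects. Birefringence can cancel along a line of sight. An axion alone, or a dilaton alone, contributes in the eikonal approximation only through its values at emission and detection, so a localized one passes all three tests.

### 1.2. *Duality, Helicity and Inverse Problems*

Maxwell's equations in a metric are invariant under duality rotations, and the conserved charge is helicity (Calkin, 1965; Deser and Teitelboim, 1976). The pointwise conditions for duality invariance of a medium are known (Bialynicki-Birula, 1996; Hehl and Obukhov, 2003; Fernandez-Corbaton *et al.*, 2013; van Kruining and Götte, 2016). Those works characterize invariance of the *equations*. Inferring it from *exterior observations* is an inverse problem, because helicity flipped in one place might be flipped back in another.

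Kurylev, Lassas and Somersalo (2006) solved the Maxwell inverse problem for time-independent media already known to be free of birefringence. For time-dependent principal coefficients, the closest results concern the scalar wave equation. Oksanen, Rakesh and Salo (2024, 2026) determine a metric from exterior data when the comparison metric is flat or nearly flat. We know of no earlier proof of the theorem below.

Several tools are borrowed. The combination of wave fronts with time-weighted estimates follows Oksanen, Rakesh and Salo (2026). Earliest arrival times were used by Kurylev, Lassas and Uhlmann (2018). Absorbing a loss of derivatives by interpolation follows Stefanov and Uhlmann (2009), and the final iteration is that of De Giorgi (1957).

Section 2 states the theorem. Section 3 constructs waves that just touch the nonmetric region. Section 4 shows that the linearized helicity-flipped field behind these waves is smaller than first order, and section 5 shows that this field controls the violation of EEP. Section 6 completes the proof. Section 7 gives consequences, and section 8 an outlook.

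## 2 Basic Equations and the Main Result

On $\mathbb R^4$ write $F=B+E\wedge dt$ and $G=D-H\wedge dt$. The field equations of (1) are

$$dF=0,\qquad dG=0,\qquad G=\kappa F,\tag{3}$$

where the linear map κ represents χ. Metric form means that κ is the Hodge operator of a Lorentzian metric. We write the constitutive law also as $(\mathbf D,\mathbf B)=\mathsf M(\mathbf E,\mathbf H)$, with $\mathsf M$ a real symmetric $6\times6$ matrix. We make two assumptions.

**(A)** *Positive energy.* $\mathsf M$ is smooth and $C^{-1}\le\mathsf M\le C$ for some constant $C$.

**(B)** *Localization.* χ has metric form outside a compact subset of $\{|t|<T-1\}$. The exterior metric is otherwise arbitrary.

By (A), the evolution equations are symmetric hyperbolic. Their symbol is $n_0\mathsf M+\mathsf A(\mathbf n)$, where $\mathsf A(\mathbf n)(\mathbf E,\mathbf H)=(-\mathbf n\times\mathbf H,\ \mathbf n\times\mathbf E)$.

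A complex 2-form splits into self-dual and anti-self-dual parts, with $*F_\pm=\pm iF_\pm$. We say that χ *conserves helicity* if every smooth, spatially compact solution that is self-dual at $t=-T$ is self-dual at $t=T$. Complex conjugation gives the same statement for anti-self-dual fields. So the evolution commutes with duality rotations, and the implication also holds backward in time.

**Theorem.** *Under (A) and (B), χ conserves helicity if and only if it has metric form at every point.*

The "if" part is classical: for $\kappa=*$, the fields $F_+$ and $F_-$ solve (3) separately. We prove the "only if" part.

*The metric part of χ*: Duality acts on both $(\mathbf E,\mathbf H)$ and $(\mathbf D,\mathbf B)$ by $\mathsf J(\mathbf E,\mathbf H)=(-\mathbf H,\mathbf E)$. Put

$$\mathsf M_0=\tfrac12(\mathsf M+\mathsf J\mathsf M\mathsf J^{-1}),\qquad \mathsf N=\mathsf M-\mathsf M_0 .$$

The matrix $\mathsf M_0$ satisfies (A) and commutes with $\mathsf J$. Its constitutive law is therefore $\mathbf D=\mathsf a\mathbf E+\mathbf v\times\mathbf H$, $\mathbf B=\mathsf a\mathbf H-\mathbf v\times\mathbf E$, with $\mathsf a>0$ and $\mathbf v\cdot\mathsf a\mathbf v<\det\mathsf a$. This is the Hodge operator of

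$$g=(dt+\mathbf v\cdot d\mathbf x)^2-(\det\mathsf a)\,d\mathbf x\cdot\mathsf a^{-1}d\mathbf x$$

(Plebanski, 1960). Both $dt$ and $\partial_t$ are uniformly timelike, and coordinate light speeds are bounded above and below. Hence $g$ is globally hyperbolic. From now on $*$, the codifferential $d^*$, the operator $\Box=dd^*+d^*d$ and causal notions refer to $g$.

Metric form is equivalent to $\mathsf N=0$. The twelve components of $\mathsf N$ represent the ten birefringent components, the dilaton and the axion.

Let $h$ be the derivative of κ at $\mathsf M_0$ in the direction $\mathsf N$. Duality sends κ to $-\kappa^{-1}$ and $\mathsf N$ to $-\mathsf N$. Hence $*h*=-h$, that is, $h$ commutes with $*$. Let ν be the restriction of $ih$ to self-dual forms. Since $h$ is real and $\mathsf M\mapsto\kappa$ has invertible derivative, $|\nu|$ and $|\mathsf N|$ are comparable.

*Three identities*: If β is self-dual or anti-self-dual, the part of $dd^*\beta$ of the same duality is $\frac12\Box\beta$. Consequently every closed 2-form $Q$ satisfies

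$$\Box Q_-=\mathcal BQ_+,\qquad \mathcal B\sigma:=2(dd^*\sigma)_- .\tag{4}$$

For a compactly supported self-dual σ, the form

$$R\sigma:=2dd^*\,\Box_{\rm ret}^{-1}\sigma\tag{5}$$

is closed, has self-dual part σ, and vanishes in the past. By (4) it is the only such form.

Finally, for a scalar ω and a self-dual σ,

$$\mathcal B(\omega\sigma)=\omega\,\mathcal B\sigma+(\nabla\omega)\cdot d^*\sigma+(\nabla\nabla\omega)\cdot\sigma,\tag{6}$$

where the dots denote fixed tensor contractions. To see this, expand $dd^*(\omega\sigma)$ and use $d\iota_X\sigma=\mathcal L_X\sigma-\iota_Xd\sigma$ with $X=\nabla\omega$. The form $(\mathcal L_X\sigma)_-$ contains no derivative of σ, and $d\sigma$ is determined by $d^*\sigma$. It will be essential that first derivatives of σ enter (6) only through $d^*\sigma$.

## 3 Waves That Touch the Nonmetric Region

Suppose that χ conserves helicity and that $K=\operatorname{supp}\mathsf N$ is not empty. We will reach a contradiction. For the causality theory used here, see Beem, Ehrlich and Easley (1996).

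*The first contact*: Take a line $\mathbf x=\text{const}$ so distant that its first point $z_0$ in $J^+(K)$ has $t>T+4$. Then $z_0\notin I^+(K)$, so any causal curve from $K$ to $z_0$ is a null geodesic. Fix one, and let $z=(c,\mathbf z)$ be its point at time $c=T+3$.

Any causal curve from $K$ to $z$, continued along this geodesic to $z_0$, must be an unbroken null geodesic without conjugate pairs before $z_0$. Therefore

$$J^+(K)\cap J^-(z)=\gamma,\tag{7}$$

where γ is a single null segment from a point $p\in K$ to $z$. No point of γ is conjugate to $z$, and $K\cap I^-(z)=\emptyset$.

For $y\in\mathbb R^3$ define the arrival time

$$u_y(x)=\min\{s:\ x\in J^-(s,\mathbf z+y)\},\qquad u=u_0 .$$

It is continuous and nondecreasing along future causal curves, and $|u_y-u|\le C_1|y|$. Moreover $u\ge c$ on $K$ and $u(p)=c$.

Let $x'$ tend to a point of $\gamma\setminus\{z\}$ and let $y\to0$. The null geodesics realizing $u_y(x')$ converge to γ, by (7). As there are no conjugate points, they belong to the smooth family given by the inverse function theorem. So there is a neighborhood $W$ of $\gamma\cap\{t\le T+2\}$ on which, for small $y$:

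- $u_y(x)$ is smooth in $(x,y)$, with nonzero null gradient;
- for fixed $x$, the map from $y$ to the null direction of $du_y(x)$ is a submersion onto the sphere of null directions.

The second property holds because $\exp_x$ maps a piece of the null cone diffeomorphically onto a hypersurface through $z$. This hypersurface is transverse to $\partial_t$, so it is parametrized by $y$.

By (7) and compactness, there are a compact neighborhood $K'$ of $K$ and a number $0<a<1$ such that

$$X:=J^+(K')\cap\{u\le c+3a,\ t\le T+2\}\subset W .$$

We take $s\in I=[c-2a,c+2a]$ and $|y|\le a/C_1$.

*Progressing waves*: Let Θ be the step function, and put $\delta^{(-1)}=\Theta$. In $W$,

$$\Box\big(q\,\delta^{(j)}(s-u_y)\big)=(\Box q)\,\delta^{(j)}(s-u_y)+(\mathcal Tq)\,\delta^{(j+1)}(s-u_y),\tag{8}$$

where $\mathcal T$ is the first-order transport operator along the rays of $u_y$.

We use the standard progressing wave construction (Courant and Hilbert, 1962, Ch. VI; Friedlander, 1975, Ch. 3) in the following form. Suppose a source is a finite sum of terms $q\,\delta^{(j)}(s-u_y)$ with smooth coefficients, and the relevant part of its domain of influence lies in $W$. Then the retarded or advanced solution is such a sum, one order less singular, plus a smooth term. Its coefficients are smooth in $(x,s,y)$. Each of their $C^k$ norms is bounded by a $C^{k'}$ norm of the coefficients of the source. This follows by solving finitely many transport equations and removing the remaining error with the energy estimate.

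*A self-dual front*: Choose a smooth anti-self-dual form π with compact support in $W\cap\{T+1<t<T+2\}$, and put

$$F_{s,y}=dd^*\,\Box_{\rm adv}^{-1}\big(\pi\,\Theta(s-u_y)\big).$$

For $t<T+1$ this form is closed and self-dual. It is supported in $\{u_y\le s\}$. On $J^+(K')\cap\{t\le T\}$,

$$F_{s,y}=f_y\,\delta(s-u_y)+b_{s,y}\,\Theta(s-u_y),\qquad du_y\wedge f_y=0 .\tag{9}$$

We extend $b_{s,y}(x)$ smoothly to all $s\in I$.

Up to sign, $f_y=du_y\wedge\iota_{\nabla u_y}\pi_1$, where $\mathcal T\pi_1=\pi$. By the choice of π we can prescribe $\pi_1$ at the point of γ with $t=T+1$, and so make $f_0\neq0$ there. Since $\mathcal Tf_0=0$ at earlier times, $f_0\ne0$ on $\gamma\cap\{t\le T\}$. After shrinking $K'$ and $a$, we have $f_y\ne0$ on $X\cap\{t\le T\}$.

## 4 The Helicity-Flipped Field Behind the Front

Choose ℓ and θ with $c\le\ell<\ell+2\theta\le c+a$. Let ζ be a smooth function of $(u-\ell)/\theta$ with values in $[0,1]$, equal to 1 for $u\le\ell+\theta$ and to 0 for $u\ge\ell+2\theta$. Put

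$$\varepsilon=\|\zeta\mathsf N\|_{C^m},$$

where $m$ is a fixed integer large enough for the finitely many estimates below. All constants are independent of ℓ and θ.

The linearized helicity-flipped field is

$$\big(R(\zeta\nu F_{s,y})\big)_-=q_1\,\delta'(s-u_y)+q_0\,\delta(s-u_y)+r_s\,\Theta(s-u_y)+\rho_s\,\Theta(u_y-s).\tag{10}$$

This holds on $\{u_y\le c+2a,\ t\le T\}$, by (4) and the progressing wave construction. All coefficients depend on $y$ and vanish outside $J^+(K)$. We take $q_1$ and $q_0$ independent of $s$. Because $\{u_y<s\}$ is a past set, we can take

$$r_s=\Box_{\rm ret}^{-1}\,\mathcal B(\zeta\nu\,b_{s,y}).\tag{11}$$

The term $\rho_s$ is the field left behind after the wave has passed. Its derivatives in $(x,s,y)$ up to order 10 are bounded by $C\varepsilon$. Write $\rho^0(x,y)$ for its value at $s=u_y(x)$, and put

$$\mathcal D=\{u\le\ell,\ t\le T-1\}.$$

Let $\mathcal E$ be the supremum, for $x\in\mathcal D$ and $y=0$, of the derivatives of $\rho^0$ in $(x,y)$ of order at most 5.

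**Lemma 1.** *There is $\alpha>0$ such that $\mathcal E\le C\theta^{-5}\varepsilon^{1+\alpha}$.*

*Proof.* We may assume that ε is small, since otherwise $\mathcal E\le C\varepsilon$ suffices. Fix $x\in J^+(K)$ with $t(x)\le T$ and $u(x)\le\ell+\theta/4$, and fix $|y|\le\theta/(4C_1)$.

Let $w(s)\ge0$ be a smooth bump of integral 1 supported in $[u_y(x)-2\eta,\ u_y(x)-\eta]$, with $\|w\|_{C^k}\le C_k\eta^{-k-1}$. Set $F^0=\int w(s)F_{s,y}\,ds$. This is a smooth self-dual solution for the metric $g$ on $|t|\le T$. Let $F$ solve (3) on this slab for the truncated medium $\mathsf M'=\mathsf M_0+\zeta\mathsf N$, with the same data as $F^0$ at $t=T$.

*Support of $F$.* Fix a smooth $\beta\ge0$, compactly supported in $W$ and equal to 1 on $K\cap\{u\le c+a\}$. Put $g_\varepsilon=g+C_2\varepsilon\beta\,dt^2$. The symbols of $\mathsf M'$ and $\mathsf M_0$ differ by $n_0\zeta\mathsf N$. So for large $C_2$, the symbol of $\mathsf M'$ is positive on all future timelike covectors of $g_\varepsilon$. By finite propagation speed (Bär, 2015, Sec. 5), $F$ is supported in the $g_\varepsilon$-causal past of its data.

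Along a future $g_\varepsilon$-causal curve, $u_y$ is nondecreasing outside the support of β. On that support $du_y/dt\ge-C\varepsilon$, because the velocity is within $C\varepsilon$ of a $g$-causal velocity. Therefore

$$\operatorname{supp}F\subset\{u_y\le u_y(x)-\eta+C_3\varepsilon\}.$$

Take $\eta>C_3\varepsilon$. Then $F$ vanishes near $x$, and $\zeta=1$ on its support. In particular, $F$ solves the equations of the *original* medium, however strong that medium is elsewhere.

*Use of helicity conservation.* The form $Q=F+iG$ is closed. It equals $2F_-$ where the medium has metric form. As $F$ is self-dual at $t=T$, it is self-dual at $t=-T$. Thus $Q$ vanishes near $t=-T$, and $Q=RQ_+$.

We have

$$Q_+=i\big((\kappa'-*)F\big)_+,\qquad \kappa'-*=\zeta h+O(\varepsilon^2),$$

where κ′ belongs to $\mathsf M'$. The energy estimate gives $F-F^0=O(\varepsilon\|w\|_{C^k})$ in any fixed $C^j$ norm, for suitable fixed $k$ and $m$. Hence $Q_+=\zeta\nu F^0+O(\varepsilon^2\|w\|_{C^k})$, with the error supported in $K$.

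Apply $R$ and evaluate at $x$, where $Q=0$. Only the last term of (10) contributes, so

$$\Big|\int w(s)\rho_s(x)\,ds\Big|\le C\varepsilon^2\eta^{-k-1}.$$

Since $|\partial_s\rho_s|\le C\varepsilon$, this gives $|\rho^0(x,y)|\le C\varepsilon\eta+C\varepsilon^2\eta^{-k-1}$. The choice $\eta=\varepsilon^{1/(k+2)}$ is admissible for small ε. It yields

$$|\rho^0|\le C\varepsilon^{1+2\alpha},\qquad 2\alpha=1/(k+2).$$

This bound holds on a ball of radius proportional to θ about each point $(x,0)$ with $x\in\mathcal D\cap J^+(K)$. Interpolating on that ball with the bound $C\varepsilon$ on tenth derivatives proves the lemma. ∎

## 5 Recovering the Violation from the Front

**Lemma 2.** $\|\nu\|_{L^2(\mathcal D)}\le C\mathcal E$.

*Proof.* Note that $\zeta=1$ near $\mathcal D$. Choose a smooth frame $e_1,e_2,e_3$ of self-dual forms, and put

$$Z_0=(\nu e_A),\qquad Z_1=(d^*\nu e_A),\qquad Z_2=(\mathcal B\nu e_A),\qquad A=1,2,3 .$$

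*Energy estimates.* Use the norm $\|v\|^2=\int_{\mathcal D}e^{-2\lambda t}|v|^2$ with λ large. Constants $C$ do not depend on λ. All fields below are supported in $J^+(K)$, where the boundary of $\mathcal D$ is a future boundary, null or spacelike. The boundary fluxes therefore have the favorable sign, and

$$\lambda\|v\|\le C\|Pv\|,\qquad \lambda(\|v\|+\|\nabla v\|)\le C\|\Box v\| .\tag{12}$$

Here $P$ is either the Maxwell operator $d^*$ on self-dual forms, or the twisted Weyl operator $j\mapsto((dj)_-,d^*j)$ on complex 1-forms.

For $j=d^*\nu e_A$ we have $d^*j=0$ and $(dj)_-=\frac12\mathcal B\nu e_A$. Applying (12) twice gives

$$\|Z_0\|+\|Z_1\|\le C\lambda^{-1}\|Z_2\| .\tag{13}$$

By (6), for every smooth self-dual $b$ with bounded second derivatives,

$$\|\mathcal B(\nu b)\|\le C\|Z_2\| .\tag{14}$$

*Equations on the front.* Let $q_{-1}=(r_s-\rho_s)|_{s=u_y(x)}$ be the jump in (10). Brackets $[\,\cdots]$ will denote linear combinations of the listed quantities, with fixed coefficients smooth in $(x,y)$.

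Insert (9) and (10) into (4), expand with (6) and (8), and compare the coefficients of δ and δ′:

$$\Box q_0+\mathcal Tq_{-1}=\sum_A f_y^A\,\mathcal B\nu e_A+[Z_0,Z_1],\tag{15}$$

$$\Box q_1+\mathcal Tq_0=[Z_0,Z_1].\tag{16}$$

Here $f_y=\sum_A f_y^Ae_A$. In obtaining $\mathcal Tq_{-1}$ we used that $\mathcal T$ differentiates along the level sets of $u_y$.

The full form $R(\zeta\nu F_{s,y})$ is also closed. The coefficients of δ″ and δ′ in its exterior derivative give

$$du_y\wedge q_1=0,\qquad dq_1=du_y\wedge(q_0+\nu f_y).\tag{17}$$

The anti-self-dual forms annihilated by $du_y\wedge$ are the multiples of the complex conjugate $\bar f_y$. So $q_1=\omega\bar f_y$ for a scalar ω.

Write $\bar f_y=du_y\wedge n$, with the smooth 1-form $n=\iota_{\partial_t}\bar f_y/\partial_tu_y$, and wedge the second equation of (17) with $n$. The derivative of ω drops out because $n\wedge\bar f_y=0$. The term $\nu f_y$ drops out because forms of opposite duality have zero wedge product. We obtain

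$$\bar f_y\wedge q_0=-\omega\,n\wedge d\bar f_y .\tag{18}$$

The right side is a linear function of $q_1$ containing none of its derivatives.

Divide (18) by the volume form and apply the scalar wave operator. Eliminate $\Box q_0$ and $\Box q_1$ by (15) and (16). The result is

$$\mathcal Z(f_y,\bar f_y)=[Z_0,Z_1,q_j,\nabla q_j],\qquad j=-1,0,1,\tag{19}$$

where

$$\mathcal Z(f,\bar f)\,\mathrm{vol}=\sum_A f^A\,\bar f\wedge\mathcal B\nu e_A .$$

The nine components of the bilinear form $\mathcal Z$ are those of $Z_2$.

*Varying the direction.* Let ξ be a stereographic coordinate of the null direction $du_y(x)$. In a suitable basis, $f_y$ is a nonzero multiple of $(1,\xi,\xi^2)$. Thus $\mathcal Z(f_y,\bar f_y)$ is a positive factor times a polynomial of degree at most two in each of ξ and $\bar\xi$. The coefficients of this polynomial are the nine components of $\mathcal Z$.

Since $y\mapsto\xi$ is a submersion, the $y$-derivatives of order at most four at $y=0$ determine these components. By compactness they do so uniformly in $x$. Define

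$$N_j=\sum_{|\iota|\le4}\big(\|\partial_y^\iota q_j\|+\|\nabla\partial_y^\iota q_j\|\big)\Big|_{y=0},$$

where ι is a multi-index. Differentiating (19) in $y$ gives

$$\|Z_2\|\le C\big(\|Z_0\|+\|Z_1\|+N_{-1}+N_0+N_1\big).\tag{20}$$

*Closing the estimate.* By (11), (12) and (14), every fixed derivative $v_s$ of $r_s$ with respect to $(s,y)$ satisfies

$$\|v_s\|+\|\nabla v_s\|\le C\lambda^{-1}\|Z_2\|,$$

uniformly for $s\in I$. To evaluate at $s=u(x)$, use the one-dimensional inequality

$$|v_{u(x)}(x)|^2\le C\int_I\big(|v_s(x)|^2+|\partial_sv_s(x)|^2\big)\,ds,$$

and the same inequality for $\nabla v_s$. The chain rule then gives

$$N_{-1}\le C\lambda^{-1}\|Z_2\|+C_\lambda\mathcal E .$$

The operator □ does not depend on $y$. We may therefore differentiate (15) and (16) in $y$ and apply (12) and (13):

$$N_0\le C\lambda^{-1}(\|Z_2\|+N_{-1}),\qquad N_1\le C\lambda^{-1}(\|Z_2\|+N_0).$$

Substitution in (20) yields $\|Z_2\|\le C\lambda^{-1}\|Z_2\|+C_\lambda\mathcal E$. Fix λ large, absorb the first term, and use (13). ∎

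## 6 Completion of the Proof

Put $\mu(\ell)=\|\mathsf N\|_{L^2(\{u\le\ell\})}$. Lemmas 1 and 2 give

$$\mu(\ell)\le C\theta^{-5}\varepsilon^{1+\alpha}.$$

We have $\|\zeta\mathsf N\|_{L^2}\le\mu(\ell+2\theta)$. Since $\mathsf N$ is smooth, $\|\zeta\mathsf N\|_{H^J}\le C_J\theta^{-J}$ for every integer $J$. Sobolev embedding and interpolation give

$$\varepsilon\le C\|\zeta\mathsf N\|_{H^{m+3}}\le C\,\theta^{-m-3}\,\mu(\ell+2\theta)^{1-(m+3)/J}.$$

Taking $J$ large, we find constants $M,\alpha'>0$ such that

$$\mu(\ell)\le C\theta^{-M}\mu(\ell+2\theta)^{1+\alpha'}\qquad(c\le\ell<\ell+2\theta\le c+a).\tag{21}$$

For $0<\tau\le a/2$, set $\mu_j=\mu\big(c+\tau(1+2^{-j})\big)$. Then (21) reads

$$\mu_{j+1}\le S\,2^{Mj}\mu_j^{1+\alpha'},\qquad S=C\tau^{-M}.$$

The smooth field $\mathsf N$ vanishes for $u<c$, so it vanishes to infinite order on $\{u=c\}\cap W$. Thus $\mu_0=\mu(c+2\tau)$ tends to zero faster than any power of τ. For small τ we therefore have $S\mu_0^{\alpha'}\le2^{-M/\alpha'}$, and induction gives

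$$\mu_j\le\mu_0\,2^{-Mj/\alpha'}\to0 .$$

Hence $\mathsf N=0$ on the open set $\{u<c+\tau\}$. This set contains $p\in\operatorname{supp}\mathsf N$, a contradiction. The theorem is proved. ∎

## 7 The Pseudoscalar-Photon Interaction and Other Consequences

*The axion*: A tensor of the form (2) has $\kappa=\psi\,{*}+\varphi'$, where φ′ is a fixed nonzero multiple of φ. It satisfies $\kappa^2=-1$, with ψ > 0, only if ψ = 1 and φ = 0.

Under (A), every nonzero compactly supported axion therefore flips the helicity of some wave. This holds although its eikonal polarization rotation vanishes on every ray crossing the region. No dilaton, birefringence or gravitational lensing can cancel the flip. Particular effects of localized axions beyond the endpoint formula were computed perturbatively by McDonald and Ventura (2020).

*One window of frequencies and directions*: Suppose that χ equals the Minkowski tensor outside a compact set. *If the helicity-flip amplitude vanishes for incoming and outgoing wave vectors in two nonempty open sets, then χ has metric form everywhere.*

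To prove this, write the incoming null covector in spinor form, $k=o\bar o$. Send in the self-dual wave $f(o)e^{-ik\cdot x}$, with $f$ quadratic in $o$. By finite propagation speed, $F_-$ has compact support at $t=T$. The Fourier transform $\hat{\mathbf V}(\mathbf k')$ of its electric part is therefore entire.

The flip amplitude is the positive-frequency part of this free field. It is proportional to $|\mathbf k'|\hat{\mathbf V}\pm i\mathbf k'\times\hat{\mathbf V}$, with a sign fixed by convention. If it vanishes on an open set, it vanishes for all $\mathbf k'\ne0$ by real analyticity.

On a line $\mathbf k'=r\mathbf n$, we then have $\hat{\mathbf V}\pm i\mathbf n\times\hat{\mathbf V}=0$ for $r>0$, and the equation with the opposite sign for $r<0$. Both extend to all $r$ by analyticity. Adding them gives $\hat{\mathbf V}=0$.

Now replace $\bar o$ by an independent spinor $\tilde o$. The outgoing $F_-$ is entire in $(o,\tilde o)$. It vanishes on an open part of the maximal totally real subspace $\tilde o=\bar o$, so it vanishes identically. The choices $\tilde o=\pm\bar o$ give all self-dual plane waves. By superposition χ conserves helicity, and the theorem applies.

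*Post-Maxwellian electrodynamics*: Take the parametrized post-Maxwellian Lagrangian of Ni, Mei and Wu (2012) without the pseudoscalar term. Its constitutive law is $G=\psi\,{*F}+\varphi'F$, where ψ and φ′ depend on the two field invariants and

$$\psi=1+2B_c^{-2}\big[\eta_1(\mathbf E^2-\mathbf B^2)+\eta_3\,\mathbf E\cdot\mathbf B\big].$$

Let a smooth external field be compactly supported in spacetime, and weak enough that the linearized medium satisfies (A). The probe fields orthogonal to $F^{\rm ext}$ and $*F^{\rm ext}$ form a $*$-invariant subspace. On it, the linearized medium acts as $\psi\,{*}+\varphi'$.

If $\eta_1\ne0$ and the external field is nonzero and purely magnetic at some point, then ψ ≠ 1 there. By the theorem, helicity is not conserved. This includes the Born–Infeld case $\eta_1=\eta_2\neq0$, $\eta_3=0$, which shows no birefringence in the refractive indices of that framework.

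Table 1 compares the conditions.

**Table 1.** Conditions on light and their consequences for χ.

| Condition | Where it is imposed | Consequence |
|---|---|---|
| No birefringence | At every point | Form (2), with ψ and φ free |
| No rotation by an axion, or no amplification by a dilaton | Between emission and detection | Equal endpoint values of φ, or of ψ |
| Helicity conservation (this paper) | Outside a compact region | Form (2) with ψ = 1, φ = 0 at every interior point |

## 8 Outlook

For localized violations, EEP in the photon sector is equivalent to one conservation law that can be stated entirely outside the violating region. The birefringent components, the dilaton and the axion are covered by the same criterion, and the gravitational field along the way need not be known.

The result has three limits. It concerns exact null results and gives no numerical bound from existing data. It assumes a Lagrangian tensor whose nonmetric part is confined in time as well as in space, so skewons, stationary halos and a homogeneous cosmic axion are not covered. It also concerns light alone: identifying $g$ with the metric of matter still requires Hughes–Drever and Eötvös experiments. A quantitative version of the theorem would be the natural next step toward observational constraints.
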